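\documentclass[aps,prd,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm}

\newcommand{\mKK}{m_{\text{KK}}}
\newcommand{\TRH}{T_{\text{RH}}}
\newcommand{\MP}{M_{\text{P}}}
\newcommand{\gev}{\text{GeV}}
\newcommand{\tev}{\text{TeV}}
\newcommand{\geff}{g_{\text{eff}}}
\newcommand{\eps}{\epsilon}
\newcommand{\cd}{\!\cdot\!}

\begin{document}

\title{The Thermal Abundance of Kaluza-Klein Gravitons\\
in Universal Extra Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kaluza-Klein (KK) gravitons made in the early universe limit the reheat
temperature $\TRH$ of models with $d$ universal extra dimensions. Their
energy density is known to grow as $\TRH^{2+3d/2}$, but its
normalization has been left as a free parameter, with adopted values
spanning three orders of magnitude. We calculate this normalization for
$\TRH$ well above the KK scale, to complete leading order in the gauge
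and Yukawa couplings, for any $d\ge1$ and any gauge group. The result
is in closed form apart from quantum statistical factors, for which we
prove two-sided bounds. These fix the standard model coefficient to
better than $1\%$ in five and six dimensions. In five dimensions we also
obtain the next-to-leading term, which is of order $g^3$ and is due to
Debye screening. For standard model couplings this term is large once
$\TRH$ reaches the KK scale. Higher orders therefore dominate the
uncertainty in the nucleosynthesis limit on $\TRH$, and the overclosure
limits in the literature lie outside the perturbative regime.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The proposal of Kaluza and Klein~\cite{KK} has a direct modern
descendant in models of universal extra dimensions
(UED)~\cite{UED}, where every field lives in $D=4+d$ dimensions. If the
compactification scale $\mKK=1/R$ is near a TeV, the lightest
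Kaluza-Klein (KK) partner of a standard model (SM) particle is a
candidate for dark matter~\cite{LKP}. Whether it is viable depends on
the thermal history of the universe, and in particular on the reheat
temperature $\TRH$~\cite{Ghosh}.

Feng, Rajaraman and Takayama~\cite{FRT} pointed out that the hot plasma
also fills the tower of KK gravitons. These decay late, and so may
disturb Big Bang nucleosynthesis (BBN) or overproduce dark matter. They
found that the energy stored in the tower scales as $\TRH^{2+3d/2}$. The
collision term was not calculated. For each KK level below the
temperature $T$ it was modeled as
\begin{equation}
C\,\frac{\alpha_3}{2\pi \MP^2}
\left[g_*(T)\,\frac{\zeta(3)}{\pi^2}\,T^3\right]^2 ,
\label{ansatz}
\end{equation}
where $\MP=2.435\times10^{18}~\gev$ and $g_*(T)$ counts the modes
lighter than $T$. The constant was varied over $0.001<C<0.1$, by analogy
with gravitino production, and $C=1$ was regarded as a safe upper limit.
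Shah and Wagner~\cite{SW} later argued from a sample cross section that
$C$ should be of order one, and used $0.01\le C\le1$. To our knowledge
no complete calculation has been given.

Two neighboring problems are much better understood. When the SM is
confined to a brane, KK gravitons are made by inverse decays, whose rates
are known~\cite{brane}. In UED, momentum conservation in the bulk closes
that channel. For ordinary gravitons in four dimensions the thermal rate
is known to complete leading order~\cite{GL,GJLZ,RST}. The closest work
to ours in method is that of Ghiglieri, Jackson, Laine and
Zhu~\cite{GJLZ}. They reduced the two-loop stress tensor correlator in
general $D$, and then set $D=4$ to extract the matrix elements and
integrate them numerically.

Here we calculate the rate for $D>4$. There the leading-order phase
space integrals converge without resummation and can be treated
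analytically. The main result is Eq.~(\ref{main}), which gives the KK
graviton abundance in terms of the couplings and field content alone.
For $D=5$ we go one order further, in Eqs.~(\ref{NLO}) and
(\ref{delta}).

The calculation is an expansion in $1/(RT)$ and $m_D/T$, where $m_D$ is
the Debye mass. For the measured strong coupling these two parameters
are never both small. We determine the expansion coefficients, and we
use the next-to-leading term to show how far they can be trusted. We do
not obtain a precise abundance at physical couplings.

Section~\ref{sec:torus} derives the squared amplitudes, and
Sec.~\ref{sec:orbifold} applies them to orbifolds. The thermal rate is
found in Sec.~\ref{sec:rate} and integrated over the expansion history
in Sec.~\ref{sec:reheating}. Limits on $\TRH$ are discussed in
Sec.~\ref{sec:constraints}, and Sec.~\ref{sec:summary} collects the
results.

\section{Graviton Amplitudes for Torus Compactifications}
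\label{sec:torus}

On a torus, tree amplitudes among KK modes are $D$-dimensional
amplitudes evaluated at discrete momenta. We therefore consider massless
gauge bosons, fermions and scalars in flat $D$-dimensional space, with
gauge couplings $\hat g$ and Yukawa couplings
$-\hat y\,\bar\psi\chi\Phi+\text{h.c.}$ A hat marks a $D$-dimensional
coupling. The metric is $g_{MN}=\eta_{MN}+\hat\kappa h_{MN}$, with
$\eta=(1,-1,\dots,-1)$ and $\hat\kappa^2=32\pi G_D$. The graviton has
\begin{equation}
N_G=\tfrac12 D(D-3)
\end{equation}
polarizations. A fermion has $n_\sigma$ spin states, not counting its
antiparticle; $n_\sigma=2$ for a 5D Dirac or a 6D Weyl fermion.

\subsection{Reduction to Compton Amplitudes}

Four-point amplitudes with one graviton are known to factorize into
gauge theory amplitudes~\cite{factor}. We give a short derivation that
holds for any $D$.

Take $h_{MN}=\eps_M\eps_N e^{-ik\cdot x}$ with $\eps^2=\eps\cd k=0$. Such
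tensors span the physical polarizations. The determinant of the metric
is unperturbed, and the totally antisymmetric part of the spin
connection vanishes. In the gauge $\eps\cd A=0$ we have
$\eps\cd D=\eps\cd\partial$ and $\eps^MF_{MN}=\eps\cd\partial A_N$. The
entire linear coupling is then
\begin{equation}
{\cal L}_h=-\hat\kappa\, e^{-ik\cdot x}\Big[
(\eps\cd\partial\Phi^\dagger)(\eps\cd\partial\Phi)
+\tfrac{i}{2}\,\bar\psi\,\eps\cd\gamma\;\eps\cd\partial\psi
-\tfrac12(\eps\cd\partial A^a_N)(\eps\cd\partial A^{aN})\Big] .
\label{Lh}
\end{equation}
It has no contact terms. It is generated from the kinetic terms by
$\partial_M\to\partial_M-\frac12\hat\kappa\,
\eps_Me^{-ik\cdot x}\,\eps\cd\partial$.

Compare this with an external gauge field $a_M=\eps_Me^{-ik\cdot x}$
acting on charges $Q$. Its seagull, quartic and vector magnetic moment
couplings are all proportional to $\eps\cd A$, and vanish. What remains
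is $\partial_M\to\partial_M+iQa_M$. The graviton therefore acts on a
particle of momentum $p$ exactly as $a_M$ acts on a charge
\begin{equation}
Q=\tfrac12\hat\kappa\;\eps\cd p\ .
\label{charge}
\end{equation}
Three real massless momenta that sum to zero are collinear, so that
$\eps\cd p=0$. Decays and inverse decays thus have zero amplitude, and
production begins with $2\to2$ scattering.

Attach the graviton to a cubic vertex with incoming momenta
$p_1,p_2,p_3$, and let $s_i=2p_i\cd k$, with $s_1+s_2+s_3=0$. The gauge
above is available when all $\eps\cd p_i\ne0$. The resulting identity
between on-shell amplitudes extends to all $\eps$ by continuity. We then
use $\eps\to\eps+ck$ to set $\eps\cd p_3=0$. Leg 3 is now neutral, and up
to a sign
\begin{equation}
{\cal M}=\tfrac12\hat\kappa\,(\eps\cd p_1)(\eps\cd J)\ ,
\label{fact}
\end{equation}
where $\eps\cd J$ is the Compton amplitude with charges $(1,-1,0)$. For
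vertices with matter, we take legs 1 and 2 to be the scalar pair or the
fermion pair.

\subsection{Polarization Sums}

The vector $\eps$ lies in the $(D-2)$-dimensional Euclidean space
orthogonal to $k$ and $p_3$. Let $\bm p$ and $\bm J$ be the projections
of $p_1$ and $J$ on this space. The condition $p_1^2=0$ gives
$\bm p^2=s_1s_2/s_3$. Summing over symmetric traceless polarizations,
\begin{equation}
\sum|{\cal M}|^2=\frac{\hat\kappa^2}{4}\left[
\frac12\,\bm p^2|\bm J|^2+
\left(\frac12-\frac1{D-2}\right)|\bm p\cd\bm J|^2\right] .
\label{polsum}
\end{equation}
The second term is absent in four dimensions. To evaluate it we need
${\cal J}=\sum|\bm n\cd\bm J|^2$ for a real unit vector $\bm n$, summed
over the spins of legs 1, 2 and 3. We now show that ${\cal J}$ is
independent of $\bm n$ for every vertex. We omit the coupling and color
factor of the vertex, and use the channel in which legs 1 and 2
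annihilate.

Choose the polarizations $n$ of the external field and $e$ of leg 3 to
be orthogonal to $p_1$. Each set of polarizations is then an orthonormal
basis of the vectors orthogonal to $p_1$, modulo $p_1$. Hence
$\sum_e(n\cd e)^2=1$. In this gauge the scalar Compton amplitude is the
seagull term $2\,n\cd e$. For fermions the spin sum is the Klein-Nishina
expression
\begin{equation}
n_\sigma\left[\frac{s_3^2}{s_1s_2}-4(n\cd e)^2\right] ,
\end{equation}
whose derivation contracts no pair of Dirac matrices and so holds for
any $D$. The Yukawa vertex follows by pointing $e$ along an additional
dimension, so that $n\cd e=0$.

For three gauge bosons, $\eps\cd J$ is the color-ordered Yang-Mills
amplitude with ordering $(1,k,2,3)$. Each leg has one polarization in
the scattering plane and $D-3$ normal to it. The normal polarizations are
the scalars of dimensionally reduced Yang-Mills theory. The quartic
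vertex and gauge boson exchange give them the amplitude
\begin{equation}
2\left[\delta_{12}\delta_{3k}+\frac{s_3}{s_1}\,\delta_{1k}\delta_{23}
+\frac{s_3}{s_2}\,\delta_{13}\delta_{2k}\right] ,
\label{YM}
\end{equation}
where the deltas compare polarization labels. By reflection symmetry, a
nonzero amplitude with an in-plane leg involves at most one normal
direction, and so is a four-dimensional amplitude. In four dimensions,
helicity conservation makes the tree amplitude invariant under a common
rotation of the in-plane and normal labels. Equation~(\ref{YM})
therefore holds for all $D-2$ labels. Now fix the label of $k$, square,
and sum over the others. The cross terms cancel, because
$s_3/s_1+s_3/s_2+s_3^2/(s_1s_2)=0$.

The four cases give
\begin{align}
{\cal J}_{\text{scalar}}&=4\ , &
{\cal J}_{\text{fermion}}&=n_\sigma\left[(D-2)\frac{s_3^2}{s_1s_2}-4\right],
\nonumber\\
{\cal J}_{\text{vector}}&=4(D-2)\left[1+\frac{s_3^2}{s_1^2}
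+\frac{s_3^2}{s_2^2}\right], &
{\cal J}_{\text{Yukawa}}&=n_\sigma\frac{s_3^2}{s_1s_2}\ ,
\end{align}
and Eq.~(\ref{polsum}) becomes
\begin{equation}
\sum|{\cal M}|^2=\frac{\hat\kappa^2}{4}\,\frac{N_G}{D-2}\,
\frac{s_1s_2}{s_3}\,{\cal J}\ .
\label{master}
\end{equation}

We next cross to the physical process $a(p_1)\,b(p_2)\to c(p_3)\,G(k)$,
with a minus sign for a crossed fermion. Let $s=(p_1+p_2)^2$ and
$x=-(p_1-k)^2/s$. For each gauge factor $i$, with $d_i$ generators,
define $I_{Bi}$ and $I_{Fi}$ by $\text{tr}\,t^at^b=I\,\delta^{ab}$, where
the trace runs over all bosonic or all fermionic one-particle states.
Gauge bosons contribute $(D-2)C_A$ to $I_B$. A complex scalar of Dynkin
index $\ell$ contributes $2\ell$ to $I_B$, and a fermion contributes
$2n_\sigma\ell$ to $I_F$. The couplings enter through
\begin{equation}
\hat A_B=\sum_i\hat g_i^2d_iI_{Bi}\ ,\qquad
\hat A_F=\sum_i\hat g_i^2d_iI_{Fi}\ ,\qquad
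\hat A_Y=n_\sigma\sum|\hat y|^2\ ,
\end{equation}
where the last sum runs over all field components. Under the phase
space integral we may relabel $1\leftrightarrow2$, so that every pole is
at $x=0$ and a lone initial boson is leg 1. Equation~(\ref{master}) then
gives
\begin{equation}
\frac12\sum_{abc}|{\cal M}|^2\ \to\
\hat\kappa^2\,\frac{N_G}{d+2}\;s\sum_{r=1}^5\hat A_r\,w_r(x)\ ,
\label{W}
\end{equation}
with the five channels of Table~\ref{tab:channels}. All $w_r$ are
non-negative on $0<x<1$.

\begin{table}[tbp]
\caption{Production channels, labeled by the statistics (Bose or Fermi)
of legs $1,2\to3$. The last column is the angular average of
Sec.~\ref{sec:MB}.}
\label{tab:channels}
\renewcommand{\arraystretch}{1.6}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$r$ & statistics & $\hat A_r$ & $w_r(x)$ & $u_r=\langle w_r\rangle/(d+2)$\\
\hline
1 & $BB\to B$ & $\hat A_B$ & $\frac{1-x}{x}+\frac{x(1-x)}{2}$
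  & $\frac1d+\frac{1}{8(d+3)}$\\
2 & $BF\to F$ & $\hat A_F$ & $\frac{1-x}{x}+\frac{(d+2)x}{4}$
  & $\frac1d+\frac18$\\
3 & $FF\to B$ & $\hat A_F$ & $\frac{d+2}{8}-\frac{x(1-x)}{2}$
  & $\frac18-\frac{1}{8(d+3)}$\\
4 & $BF\to F$ & $\hat A_Y$ & $x$ & $\frac{1}{2(d+2)}$\\
5 & $FF\to B$ & $\hat A_Y$ & $\frac12$ & $\frac{1}{2(d+2)}$
\end{tabular}
\end{ruledtabular}
\end{table}

As a check, set $d=0$ and $n_\sigma=1$. The SM then has
$A_B=g_1^2+15g_2^2+48g_3^2$, $A_F=2(10g_1^2+18g_2^2+48g_3^2)$ and
$A_Y=6y_t^2$, where $g_1$ is the hypercharge coupling. With these values
Eq.~(\ref{W}) reproduces every term of Eqs.~(2.43)--(2.46) of
Ref.~\cite{GJLZ}, including the normalization.

\section{Graviton Amplitudes for Orbifold Compactifications}
\label{sec:orbifold}

\subsection{Boundary Effects}

An orbifold mode is a superposition of torus modes related by the
orbifold group. For generic KK levels, momentum can be conserved in at
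most one way, up to the action of that group, so different assignments
do not interfere. The exceptions, such as zero modes and coincident
levels, lie on sublattices of lower dimension. They make up at most a
fraction of order $1/(RT)$ of the thermally accessible terms. Exchange of
a zero-mode gauge boson adds a logarithm, cut off by the Debye mass.

Up to corrections of relative order $(RT)^{-1}\ln(T/m_D)$, the sums over
levels may therefore be replaced by integrals. The rate per unit
three-volume is then the flat-space rate times the volume $V$ of the
orbifold. As in Ref.~\cite{FRT}, we hold $R$ fixed and neglect operators
localized at the fixed points. We also neglect bulk operators suppressed
by the cutoff.

\subsection{Bulk Couplings}

The couplings of the zero modes, written without hats, are related to
the bulk couplings by
\begin{equation}
\hat\kappa^2=\frac{4V}{\MP^2}\ ,\qquad \hat A_r=VA_r\ .
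\label{match}
\end{equation}
Our examples are the SM on $S^1/Z_2$ and on the chiral
square~\cite{square}. Both have $V=(\pi R)^d$, which is the mode counting
used in Ref.~\cite{FRT}. Each of the 45 Weyl fermions of the SM becomes a
bulk fermion with four states; gauge singlet fermions are taken to be
out of equilibrium. For SU(3), SU(2) and U(1), respectively,
\begin{equation}
I_B=\big(3(d+2),\ 2(d+2)+1,\ 1\big)\ ,\qquad I_F=(24,\ 24,\ 40)\ .
\end{equation}
Keeping only the top Yukawa coupling, we find
\begin{align}
A_B&=72g_3^2+21g_2^2+g_1^2\quad(D=5)\ , &
A_F&=192g_3^2+72g_2^2+40g_1^2\ ,\nonumber\\
A_B&=96g_3^2+27g_2^2+g_1^2\quad(D=6)\ , &
A_Y&=12y_t^2\ .
\label{AUED}
\end{align}
For numerical illustrations we use values typical of a few TeV,
\begin{equation}
g_3^2=1.0\ ,\quad g_2^2=0.40\ ,\quad g_1^2=0.13\ ,\quad y_t^2=0.65\ .
\label{inputs}
\end{equation}

\section{Thermal Emission Rates}
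\label{sec:rate}

The number of gravitons emitted per unit time and per phase space cell
$d^{D-1}x\,d^{D-1}k/(2\pi)^{D-1}$, summed over polarizations, is
\begin{equation}
F(k)=\frac1{2k}\int d\Pi_1d\Pi_2d\Pi_3\,(2\pi)^D
\delta^D(p_1+p_2-p_3-k)\;\frac12\sum_{abc}|{\cal M}|^2f_1f_2(1\pm f_3)\ .
\label{F}
\end{equation}
Here $k$ also denotes the graviton energy. The gravitons are far too
dilute for absorption to matter. The measure is
$d\Pi=\frac12\Omega_dE^{1+d}dE$ times a normalized angular average, with
\begin{equation}
\Omega_d=\frac{2}{(4\pi)^{(3+d)/2}\,\Gamma\!\left(\frac{3+d}{2}\right)}\ .
\end{equation}
For cosmology we will need the power emitted per unit
$(D-1)$-dimensional volume,
\begin{equation}
P=\Omega_d\int_0^\infty dk\,k^{3+d}F(k)\ .
\label{Pdef}
\end{equation}

\subsection{Boltzmann Statistics}
\label{sec:MB}

First replace $f_1f_2(1\pm f_3)$ by $e^{-(E_1+E_2)/T}=e^{-(E_3+k)/T}$. The
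integral over $p_1$ and $p_2$ is then a two-body phase space integral, of
volume
\begin{equation}
\Phi_2=\frac1{8\pi}\left(\frac{s}{4\pi}\right)^{d/2}
\frac{\Gamma(1+d/2)}{\Gamma(2+d)}\ .
\end{equation}
In it $x$ has density proportional to $[x(1-x)]^{d/2}$, so that
\begin{equation}
\Big\langle\frac{1-x}{x}\Big\rangle=\frac{d+2}{d}\ ,\qquad
\langle x\rangle=\frac12\ ,\qquad
\langle x(1-x)\rangle=\frac{d+2}{4(d+3)}\ .
\end{equation}
These give the $u_r$ of Table~\ref{tab:channels}. The pole at $d=0$ is
the infrared logarithm of the four-dimensional rate. For $d\ge1$ there
is no divergence.

In the remaining integral over $p_3$ we have $s=4kE_3z$, where
$z=(1-\cos\theta)/2$ has the same density as $x$. With
\begin{equation}
\nu\equiv3+\frac{3d}{2}\ ,
\end{equation}
the energy integral is $\Gamma(\nu)T^\nu$, and the angular average is
$\langle z^{1+d/2}\rangle=\Gamma(2+d)^2/[\Gamma(1+d/2)\Gamma(\nu)]$. The
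duplication formula gives
$\Omega_d\Gamma(2+d)=\Gamma(1+d/2)/(2\pi^{2+d/2})$. Collecting factors,
\begin{equation}
F_{\text{MB}}(k)=\hat\kappa^2\Big(\sum_r\hat A_ru_r\Big)
\frac{N_G\,\Gamma(1+d/2)}{16\pi^{3+d}}\;k^{d/2}\,T^\nu e^{-k/T}\ .
\label{FMB}
\end{equation}

\subsection{Quantum Statistics}
\label{sec:quantum}

Let $b=1\pm f=1/(1\mp e^{-E/T})$. Since $f=b\,e^{-E/T}$, the exact
statistical factor is the Boltzmann one times $b_1b_2b_3$. The exact
leading-order power is therefore
\begin{equation}
P=c_d\,\hat\kappa^2\hat\lambda\,T^{7+3d}\ ,\qquad
\hat\lambda=\sum_r\hat A_ru_r\xi_r\ ,\qquad
c_d=\frac{N_G\,\Omega_d\,\Gamma(1+d/2)\,\Gamma(\nu+1)}{16\pi^{3+d}}\ .
\label{P}
\end{equation}
Here $\xi_r$ is the mean of $b_1b_2b_3$ in the probability measure
obtained by normalizing the Boltzmann integrand of $P$ in channel $r$.
The first two constants are $c_1=4725/(8192\pi^5)$ and
$c_2=135/(4\pi^8)$.

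We can bound $\xi_r$ closely, because two marginals of this measure are
known exactly. Let $\gamma_\mu(E)$ be the normalized density proportional
to $E^{\mu-1}e^{-E/T}$. The calculation of Sec.~\ref{sec:MB} shows that
$E_3$ has density $\gamma_\nu$. To find the density of $(E_1,E_2)$,
integrate instead over the final state. Write
$k^M=(1-x)p_1^M+xp_2^M+k_\perp^M$. The transverse part averages to zero,
so the energy weight in Eq.~(\ref{Pdef}) becomes
\begin{equation}
\theta_rE_1+(1-\theta_r)E_2\ ,\qquad
\theta_r=\frac{\langle(1-x)\,w_r\rangle}{\langle w_r\rangle}\ .
\end{equation}
The remaining factor $s^{1+d/2}$ is $(E_1E_2)^{1+d/2}$ times a function of
angle. Thus $(E_1,E_2)$ has density
\begin{equation}
\theta_r\,\gamma_{\nu+1}(E_1)\,\gamma_\nu(E_2)
+(1-\theta_r)\,\gamma_\nu(E_1)\,\gamma_{\nu+1}(E_2)\ .
\end{equation}

Define $L_i(\mu)=\zeta(\mu)$ if leg $i$ is a boson, and
$L_i(\mu)=(1-2^{1-\mu})\zeta(\mu)$ if it is a fermion. Expanding in
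powers of $e^{-E/T}$ shows that, under $\gamma_\mu$, the means of $b_i$
and $b_i^2$ are $L_i(\mu)$ and $L_i(\mu-1)$. For $j=1,2$ the means of
$(b_1b_2)^j$ and $b_3^j$ are therefore
\begin{align}
X_j&=\theta_rL_1(\nu+2-j)L_2(\nu+1-j)
+(1-\theta_r)L_1(\nu+1-j)L_2(\nu+2-j)\ ,\nonumber\\
Z_j&=L_3(\nu+1-j)\ .
\end{align}
The Cauchy-Schwarz inequality for the covariance of $b_1b_2$ and $b_3$
now gives
\begin{equation}
\left|\,\xi_r-X_1Z_1\right|\ \le\
\sqrt{(X_2-X_1^2)(Z_2-Z_1^2)}\ .
\label{CS}
\end{equation}

The fraction $\theta_r$ drops out unless the initial particles have
different statistics. We need only $(\theta_2,\theta_4)=(169/216,\,3/8)$
for $d=1$ and $(17/25,\,2/5)$ for $d=2$. The resulting intervals are
listed in Table~\ref{tab:xi}. In terms of $\lambda=\hat\lambda/V$,
\begin{align}
D=5:\quad\lambda&\simeq1.176A_B+1.171A_F+0.328A_Y\ \to\ 361.8\pm2.9\ ,
\nonumber\\
D=6:\quad\lambda&\simeq0.548A_B+0.715A_F+0.248A_Y\ \to\ 222.1\pm0.4\ .
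\label{lambda}
\end{align}
The final numbers use Eqs.~(\ref{AUED}) and (\ref{inputs}), and their
ranges are the bounds from Eq.~(\ref{CS}).

\begin{table}[tbp]
\caption{Intervals containing the quantum statistical factors, from
Eq.~(\ref{CS}), rounded outward.}
\label{tab:xi}
\begin{ruledtabular}
\begin{tabular}{ccccc}
 & $\xi_1$ & $\xi_2$ & $\xi_3,\ \xi_5$ & $\xi_4$\\
\hline
$D=5$ & $1.140\pm0.018$ & $0.958\pm0.006$ & $0.994\pm0.009$ & $0.976\pm0.007$\\
$D=6$ & $1.044\pm0.003$ & $0.984\pm0.002$ & $0.995\pm0.002$ & $0.989\pm0.002$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{Screening and the Next-to-Leading Order}
\label{sec:NLO}

The pole at $x=0$ comes from gauge boson exchange. It is modified when
the exchanged momentum $q$ is of order the Debye mass,
\begin{equation}
m_{Di}^2=\frac{\hat g_i^2}{T}\int\frac{d^{D-1}p}{(2\pi)^{D-1}}
\big[I_{Bi}f_B(1+f_B)+I_{Fi}f_F(1-f_F)\big]\ .
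\label{mD}
\end{equation}
This region supplies a fraction of order $(m_D/T)^d$ of the rate. For
$d=1$ it is therefore more important than an ordinary loop correction.
We isolate it by a cut $q_\perp<q_*$ on the momentum transverse to the
graviton, with $m_D\ll q_*\ll T$, following Ref.~\cite{BY}.

In this region a hard gauge boson of polarization $e$ converts into a
graviton in the soft thermal field. Let $v^M=k^M/k$ and
${\cal F}_j=v^MF_{jM}$, where $j$ is transverse. The term in the stress
tensor with one hard and one soft field gives a vertex of magnitude
$\hat\kappa k\,\eps_{jl}\,e_j{\cal F}_l$. The polarization sum is
$\sum\eps_{jl}\eps^*_{jm}=\delta_{lm}N_G/(D-2)$. With a factor $1/(2k)$
for each hard particle, the golden rule gives, for one gauge factor,
\begin{equation}
F_{\text{soft}}=\frac{\hat\kappa^2}{4}\frac{N_G}{D-2}\,d_i\,f_B(k)\;\Xi\ ,
\qquad
\Xi=\int dt\,\big\langle{\cal F}_j(vt)\,{\cal F}_j(0)\big\rangle\ ,
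\label{soft}
\end{equation}
where $\Xi$ refers to a single color.

This correlator also governs the transverse momentum broadening of a fast
parton. The time integral sets $v\cd q=0$, so that ${\cal F}_j$ reduces to
$\partial_j(v\cd A)$. We now use the sum rule of Aurenche, Gelis and
Zaraket~\cite{AGZ}, in the form given by Caron-Huot~\cite{CH}: the soft
correlator of $v\cd A$, integrated along a null line, equals $T$ times the
static propagator at zero longitudinal momentum. This is
$T[1/q_\perp^2-1/(q_\perp^2+m_D^2)]$. The derivation uses only the
classical limit $f_B(q^0)\to T/q^0$ and the analyticity of the retarded
propagator along the null direction at fixed $q_\perp$. It therefore
applies with any number of transverse dimensions, and
\begin{equation}
\Xi=Tm_{Di}^2\int^{q_*}\frac{d^{D-2}q_\perp}{(2\pi)^{D-2}}\,
\frac{1}{q_\perp^2+m_{Di}^2}\ .
\label{Xi}
\end{equation}

We can check this against the hard amplitudes. For $x\to0$ we have
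$q_\perp^2=xs$, $E_1=k$ and $E_2=E_3$, and the two-body phase space element
is $d^{D-2}q_\perp/[2s(2\pi)^{D-2}]$. Insert the pole terms of
Eq.~(\ref{W}) in Eq.~(\ref{F}), and use the angular average
$\langle s\rangle=2kE_3$. The $p_3$ integral becomes Eq.~(\ref{mD}). The
result is exactly Eqs.~(\ref{soft}) and (\ref{Xi}), with the denominator
replaced by $q_\perp^2$. The dependence on $q_*$ thus cancels between the
two regions.

The correction to Eq.~(\ref{F}) is the difference between the screened
and unscreened integrals. For $D=5$,
\begin{equation}
\int\frac{d^3q_\perp}{(2\pi)^3}
\left[\frac1{q_\perp^2+m_D^2}-\frac1{q_\perp^2}\right]=-\frac{m_D}{4\pi}\ ,
\end{equation}
and so, for $k\sim T$,
\begin{equation}
\delta F(k)=-\frac{5\hat\kappa^2}{48\pi}\,T f_B(k)\sum_id_i\,m_{Di}^3\ ,
\qquad
m_{Di}^2=\frac{3\zeta(3)}{4\pi^2}\,\hat g_i^2T^3
\left(I_{Bi}+\tfrac34I_{Fi}\right) .
\label{NLO}
\end{equation}

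Power counting shows that no other effect enters at relative order
$m_D/T$.
\begin{itemize}
\item Hard loops, $2\to3$ processes and the thermal masses of hard lines
enter at relative order $\hat g^2T\sim m_D^2/T^2$, up to logarithms. So
does the shift of $v\cd q$ from zero to ${\cal O}(m_D^2/k)$ in
Eq.~(\ref{soft}).
\item An additional soft loop costs $\hat g^2Tm_D\sim(m_D/T)^3$ in five
dimensions.
\item By the densities of Sec.~\ref{sec:quantum}, an external leg is soft
with probability of order $(m_D/T)^{9/2}$. At most two legs can be soft
when $k$ is hard, so Bose enhancement raises this to no more than
$(m_D/T)^{5/2}$.
\item Table~\ref{tab:channels} has no pole from fermion or scalar
exchange. Soft exchange of these fields is suppressed by its phase space,
$(m_D/T)^3$.
\item Collinear emission is not enhanced. Both the charge of
Eq.~(\ref{charge}) and the gauge vertex that it multiplies vanish with
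the opening angle, which cancels the collinear pole.
\end{itemize}
The last two points have four-dimensional counterparts in the appendices
of Ref.~\cite{GJLZ}.

Inserting Eq.~(\ref{NLO}) in Eq.~(\ref{Pdef}), we obtain the
five-dimensional power through next-to-leading order:
\begin{equation}
P=\frac{4725}{8192\pi^5}\,\hat\kappa^2\hat\lambda\,T^{10}\,
\big[1-\delta(T)\big]\ ,\qquad
\delta(T)=\frac{512\pi^2\zeta(5)}{945}\,
\frac{\sum_id_i\,m_{Di}^3}{\hat\lambda\,T^4}\ .
\label{delta}
\end{equation}

\section{Reheating and the KK Graviton Abundance}
\label{sec:reheating}

A bulk graviton with momentum $\bm k_y$ along the compact directions is a
KK state of mass $|\bm k_y|$. For $V=(\pi R)^d$, the collision term that
replaces Eq.~(\ref{ansatz}) for a level of mass $m_n$ is
\begin{equation}
\int\frac{d^3k}{(2\pi)^3}\,F\Big(\sqrt{\bm k^2+m_n^2}\,\Big)\ .
\end{equation}
Rotations about the graviton momentum act irreducibly on the $N_G$
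polarizations, so all are produced equally. For $d=1$ they form one
massive spin-2 state. For $d>1$ a fraction $5/N_G$ has spin 2, and the
rest are gravi-vectors and gravi-scalars. We include all of them.

Expansion redshifts the three-momentum and leaves the mass unchanged.
Since the emission is isotropic, the fraction of the emitted energy that
survives is
\begin{equation}
\beta_d=\Big\langle\frac{|\bm k_y|}{k}\Big\rangle
=\frac{\Gamma\!\left(\frac{d+1}{2}\right)\Gamma\!\left(\frac{d+3}{2}\right)}
{\Gamma\!\left(\frac d2\right)\Gamma\!\left(\frac{d+4}{2}\right)}
=\frac{4}{3\pi},\ \frac{3\pi}{16},\ \frac{32}{15\pi},\ \dots
\end{equation}
for $d=1,2,3,\dots$. Until the gravitons decay, their mass density obeys
\begin{equation}
\frac{d\rho_G}{dt}+3H\rho_G=\beta_dVP\ .
\label{boltz}
\end{equation}

The plasma is a $D$-dimensional gas with $g_B$ bosonic and $g_F$
fermionic states. Its energy and entropy per unit three-volume are
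\begin{equation}
\rho_R=a_d\,\geff\,V\,T^{4+d}\ ,\qquad
s_R=\frac{4+d}{3+d}\,\frac{\rho_R}{T}\ ,
\end{equation}
where
\begin{equation}
a_d=\Omega_d\,\Gamma(4+d)\,\zeta(4+d)\ ,\qquad
\geff=g_B+(1-2^{-3-d})\,g_F\ .
\end{equation}
Our examples have $g_B=12(d+2)+4$ and $g_F=180$, so $\geff=208.75$ for
$D=5$ and $226.375$ for $D=6$.

We define $\TRH$ as the temperature at which adiabatic radiation
domination begins. From then on $H^2=\rho_R/(3\MP^2)$, and entropy
conservation gives $dT/dt=-3HT/(3+d)$~\cite{FRT}.
Equation~(\ref{boltz}) integrates to
\begin{equation}
\frac{\rho_G}{s_R}=\frac{3+d}{3}\int^{\TRH}\frac{dT}{T}\,
\frac{\beta_dVP}{s_RH}\ .
\end{equation}
The ratio $P/(s_RH)$ grows as $T^{2+3d/2}$, so the lower limit is
unimportant. With Eqs.~(\ref{match}) and (\ref{P}), the leading-order
abundance is
\begin{equation}
\boxed{\
\frac{\rho_G}{s_R}=K_d\,\frac{\lambda}{\geff^{3/2}}\,
\frac{V^{3/2}\,\TRH^{2+3d/2}}{\MP}\ ,\qquad
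K_d=\frac{8(3+d)^2}{\sqrt3\,(4+d)(4+3d)}\,
\frac{\beta_d\,c_d}{a_d^{3/2}}\ .\ }
\label{main}
\end{equation}
The constants are $K_1=9.55\times10^{-3}$, $K_2=2.15\times10^{-2}$ and
$K_3=4.80\times10^{-2}$. For $d=1$ we have $\delta\propto T^{1/2}$, so the
next order multiplies Eq.~(\ref{main}) by $1-\frac78\delta(\TRH)$.

Gravitons made before $\TRH$ add to Eq.~(\ref{main}). If they are made
while a matter-like inflaton decays at a constant rate, then
$\rho_R\propto H\propto a^{-3/2}$, where $a$ is the scale
factor~\cite{GKR}. The comoving mass produced per $e$-fold is
$a^3P/H\propto T^{-3(4+d)}\,T^{7+3d}=T^{-5}$ for every $d$. This
contribution is therefore dominated by $T\sim\TRH$, and is insensitive to
the highest temperature reached.

For the couplings of Eq.~(\ref{inputs}), the Debye masses in $D=5$ are
\begin{equation}
m_{Di}^2/T^2=(7.75,\ 2.87,\ 1.16)\,RT
\label{mDnum}
\end{equation}
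for SU(3), SU(2) and U(1). These give $\delta=0.92\sqrt{RT}$, and we find
\begin{align}
D=5:\quad\frac{\rho_G}{s_R}&=2.6\times10^{-15}~\gev
\left[\frac{\mKK}{\tev}\right]^2\left[\frac{\TRH}{\mKK}\right]^{7/2}
\left[1-0.80\sqrt{\frac{\TRH}{\mKK}}+\cdots\right] ,
\label{num5}\\
D=6:\quad\frac{\rho_G}{s_R}&=1.8\times10^{-14}~\gev
\left[\frac{\mKK}{\tev}\right]^2\left[\frac{\TRH}{\mKK}\right]^{5}
\big[1+\cdots\big]\ .
\label{num6}
\end{align}

Expressed per unit entropy, the numerical formulas of Ref.~\cite{FRT}
have prefactors $1.8\times10^{-15}\,C~\gev$ and
$1.5\times10^{-15}\,C~\gev$. Our leading-order results correspond to
\begin{equation}
C\simeq1.5\quad(D=5)\ ,\qquad C\simeq12\quad(D=6)\ .
\label{Ceff}
\end{equation}
The spin-2 states alone give $C\simeq7$ for $D=6$. The five-dimensional
value supports the estimate of Ref.~\cite{SW}. Both values lie far above
the range used in Ref.~\cite{FRT}. At leading order $C=1$ is not an upper
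limit, and no single value of $C$ describes all $d$.

The distribution over KK levels also differs from the earlier model, which
contains no gravitons heavier than $\TRH$. With the spectrum of
Eq.~(\ref{FMB}), the mean KK mass, weighted by its contribution to
$\rho_G$, is
\begin{equation}
\langle m\rangle=(\nu+1)\;\frac{d}{(3+d)\beta_d}\;\frac{4+3d}{6+3d}\;\TRH\ .
\end{equation}
The three factors come from the averages over energy, direction and
emission temperature. The result is $2.5\,\TRH$ for $D=5$ and
$4.0\,\TRH$ for $D=6$.

\section{Cosmological Constraints}
\label{sec:constraints}

Observations limit the abundance to $\rho_G/s_R<\Delta$. The value of
$\Delta$ depends on the graviton lifetimes and on the fraction of their
mass released as visible energy, both of which are sensitive to the KK
spectrum~\cite{FRT,SW}. We treat $\Delta$ as an input. At leading order,
\begin{align}
D=5:\quad\frac{\TRH}{\mKK}&<3.1
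\left[\frac{\Delta}{1.4\times10^{-13}~\gev}\right]^{2/7}
\left[\frac{\tev}{\mKK}\right]^{4/7} ,\label{bound5}\\
D=6:\quad\frac{\TRH}{\mKK}&<1.5
\left[\frac{\Delta}{1.4\times10^{-13}~\gev}\right]^{1/5}
\left[\frac{\tev}{\mKK}\right]^{2/5} .\label{bound6}
\end{align}
The reference value of $\Delta$ is the BBN criterion of Ref.~\cite{FRT},
$\rho_G/n_\gamma<10^{-12}~\gev$, with $s_R=7.04\,n_\gamma$. It applies when
most of the graviton mass is released visibly. More recent BBN
limits~\cite{KKMT} may be inserted in its place. For the same criterion
and $\mKK=1~\tev$, the formulas of Ref.~\cite{FRT} with $0.001<C<0.1$ give
limits on $\TRH/\mKK$ between 7 and 26 for $D=5$, and between 4 and 10 for
$D=6$.

Equations~(\ref{bound5}) and (\ref{bound6}) have large higher-order
uncertainties. The correction in Eq.~(\ref{num5}) is already $80\%$ at
$\TRH=\mKK$, and the truncated series is useless beyond that point. In six
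dimensions Eq.~(\ref{mD}) gives $m_D/T\simeq4.8\,RT$ for SU(3), so
screening is important there as well.

To indicate the size of the effect for $D=5$, we use a model in the spirit
of Ref.~\cite{AKLM}. It is an estimate, and is not a controlled
approximation. Replace $(1-x)/x$ in Table~\ref{tab:channels} by
$(1-x)/(x+\mu)$, with $\mu=m_D^2/s$. This keeps the rate positive, and it
reproduces Eq.~(\ref{NLO}) at weak coupling. It multiplies the angular
average of the pole term by
\begin{equation}
\tfrac13\left(2\omega+\omega^2\right) ,\qquad
\omega=\big(\sqrt{1+\mu}-\sqrt\mu\,\big)^2\ .
\end{equation}
In the Boltzmann measure, including the average over emission
temperature, the mean of $\sqrt\mu$ is $0.13\,m_D(\TRH)/\TRH$. Evaluated at
this mean, the abundance is about one half of its leading-order value at
$\TRH=\mKK$, and one third at $\TRH=4\,\mKK$. Because the abundance rises
steeply with $\TRH$, the coefficient in Eq.~(\ref{bound5}) moves only from
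$3.1$ to about $4.3$.

Overclosure is a different matter. Setting $\Delta$ equal to the dark
matter abundance, $4.4\times10^{-10}~\gev$, turns Eq.~(\ref{bound5}) into
$\TRH<31\,\mKK$ for $\mKK=1~\tev$. At that temperature
Eq.~(\ref{mDnum}) gives $m_D\simeq15\,T$ for SU(3), and the plasma is not a
weakly interacting gas of KK particles. The same is true of the values
$\TRH=(20\text{--}100)\,\mKK$ considered in Ref.~\cite{SW}. The law
$\rho_G/s_R\propto\TRH^{2+3d/2}$ has no perturbative justification there,
whatever value is given to $C$. This agrees with the low cutoff found from
the unitarity of KK gluon scattering~\cite{CDHN}.

\section{Summary}
\label{sec:summary}

We have calculated the thermal emission of gravitons from a gauge theory
plasma in more than four dimensions. The squared amplitudes are given by
Eq.~(\ref{master}) and the leading-order power by Eq.~(\ref{P}), with the
effect of quantum statistics bounded by Eq.~(\ref{CS}). In five dimensions
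the rate is known through order $g^3$, by Eqs.~(\ref{NLO}) and
(\ref{delta}).

Applied to UED, these results remove the free parameter from the KK
graviton abundance. Equation~(\ref{main}) confirms the exponent $2+3d/2$
of Ref.~\cite{FRT} at weak coupling and supplies its coefficient. For SM
couplings that coefficient exceeds the top of the range adopted there by a
factor of about 15 in five dimensions and 120 in six. The typical graviton
is also several times heavier than $\TRH$, which will affect studies of
its decays.

The next-to-leading term shows that the expansion fails for SM couplings
near $\TRH\sim\mKK$. The BBN limits on $\TRH$ are therefore estimates, and
the overclosure limits cannot be derived in this way. A precise abundance
near the BBN limit would require the discrete KK sums together with a
resummation of thermal masses. The amplitudes of Sec.~\ref{sec:torus} hold
at any radius and provide the tree-level input for that calculation.

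\end{document}
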